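\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{tcolorbox}
\usepackage[a4paper,margin=2cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theoremA}{Theorem~\ref{thm:delta}}
\newtheorem*{theoremB}{Theorem~\ref{thm:algo}}

\title{$\Gamma$-graphic delta-matroids without induction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kim, Lee, and Oum showed that if the vertices of a graph carry labels from an abelian group, then its acyclic $\gamma$-nonzero edge sets are the feasible sets of a delta-matroid.
We give a short direct proof, which needs no induction and no minors, and which treats the insertion and the removal of an edge together.
We also obtain their polynomial-time algorithm for a feasible set of maximum weight without using minors.
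\end{abstract}

\section{Introduction}\label{sec:intro}

We give a simpler proof of the theorem of Kim, Lee, and Oum~\cite{KLO} on which the class of $\Gamma$-graphic delta-matroids is founded.

Fix an abelian group $\Gamma$, written additively.
A graph $G=(V,E)$ together with a map $\gamma:V\to\Gamma$ is called a \emph{$\Gamma$-labelled graph}.
We call $F\subseteq E$ \emph{acyclic} if $(V,F)$ is a forest, and \emph{$\gamma$-nonzero} if every component $C$ of $(V,F)$ satisfies both of the following conditions.
\begin{enumerate}[label=(G\arabic*)]
  \item The labels on $C$ have a nonzero sum, unless they are all zero.
  \item If the labels on $C$ are all zero, then $V(C)$ is the vertex set of a component of $G$.
\end{enumerate}
The following theorem says that the sets with both properties form a delta-matroid in the sense of Bouchet~\cite{Bouchet}.
The case $\Gamma=\mathbb{Z}_2$ is due to Oum~\cite{Oum}.
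As usual, $\triangle$ denotes symmetric difference.

\begin{theorem}[Kim, Lee, and Oum~{\cite[Theorem 1.1]{KLO}}]\label{thm:delta}
  For every abelian group $\Gamma$ and every $\Gamma$-labelled graph $(G,\gamma)$, the family $\mathcal{F}$ of acyclic $\gamma$-nonzero sets has the following properties.
  \begin{enumerate}[label=\rm(\arabic*)]
    \item $\mathcal{F}$ is nonempty.
    \item Whenever $X,Y\in\mathcal{F}$ and $e\in X\triangle Y$, some $f\in X\triangle Y$ satisfies $X\triangle\{e,f\}\in\mathcal{F}$.
  \end{enumerate}
\end{theorem}

The proof of (2) in~\cite{KLO} is an induction on $|E|$.
It contracts an edge of $X\cap Y$ and verifies that an exchange in the contracted graph lifts back to $G$.
Once $X$ and $Y$ are disjoint, it analyses the cases $e\in X$ and $e\in Y$ separately, each with its own subcases.\footnote{Our comparisons and numbering refer to the arXiv version of April 2021. There the case $e\in Y$ always takes $f$ from $X$, and so it needs further subcases. For example, on a three-vertex path with labels $1,-1,1\in\mathbb{Z}$, the choice $X=\emptyset$, $Y=E$ forces $f\in Y-\{e\}$. The proof below covers this situation without a separate argument.}

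We work in $G$ itself and look only at the set $X\triangle\{e\}$.
Whether $e$ was inserted or removed, this set has at most one defect, which is a cycle or a tree of label sum zero.
For a cycle we use the usual exchange for forests.
For a tree, take any component of $(V,Y)$ meeting it.
Either that component supplies an edge joining the tree to another one, or it lies inside the tree and tells us where to cut.

Kim, Lee, and Oum applied their theorem to the following problem.

\begin{tcolorbox}
  \textsc{Maximum Weight Acyclic $\gamma$-nonzero Set} \\
  \textbf{Input:} A graph $G=(V,E)$, labels $\gamma:V\to\Gamma$, and weights $w:E\to\mathbb{Q}$. \\
  \textbf{Problem:} Among all acyclic $\gamma$-nonzero sets, find one of largest total weight.
\end{tcolorbox}

As in~\cite{KLO}, sums of labels are assumed to be computable, and comparable with zero, in polynomial time.

\begin{theorem}[Kim, Lee, and Oum~{\cite[Theorem 1.2]{KLO}}]\label{thm:algo}
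  There is a polynomial-time algorithm for \textsc{Maximum Weight Acyclic $\gamma$-nonzero Set}.
\end{theorem}

The tree packing results of~\cite[Corollaries 1.3 and 1.4]{KLO} come from the constant labelling $1\in\mathbb{Z}_k$ and from the integer indicator function of a vertex set.
Theorem~\ref{thm:algo} rests on Theorem~\ref{thm:delta} and on a separation criterion, which is derived in~\cite{KLO} through five lemmas on deletion and contraction.
We prove the criterion directly in two short paragraphs.

Several ingredients come from earlier work.
The relabelling in Lemma~\ref{lem:relabel} is essentially that of~\cite{KLO}, and the three ways of choosing $f\neq e$ (breaking a cycle, joining two trees, and cutting a tree) all occur there.
Toggling one element and then repairing the result is a standard way to check the exchange axiom; see Chun, Moffatt, Noble, and Rueckriemen~\cite{CMNR} for ribbon graphs.
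Lemma~\ref{lem:cut} is a form of the argument with which Goemans and Williamson~\cite{GW} justify the pruning step of their algorithm for constrained forests.
What we add is the observation that this argument finds a cutting edge outside $Y$ in the original graph, which removes the induction, and that a single analysis then serves for both $e\in X$ and $e\in Y$.

Section~\ref{sec:prelim} fixes notation, disposes of components whose labels are all zero, and recalls the greedy algorithm.
Theorem~\ref{thm:delta} is proved in Section~\ref{sec:exchange} and Theorem~\ref{thm:algo} in Section~\ref{sec:algo}.
No result is used without proof.

\section{Preliminaries}\label{sec:prelim}

Graphs are finite, and loops and parallel edges are allowed.
By the \emph{components of} a set $F\subseteq E$ we mean those of $(V,F)$.
An edge \emph{leaves} a vertex set $U$ if exactly one of its ends is in $U$.
We write $\gamma(U)=\sum_{u\in U}\gamma(u)$, and $\gamma(H)=\gamma(V(H))$ for a subgraph $H$.
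We call this element the \emph{sum} of $U$ or $H$.
A graph with nonzero sum clearly has a component with nonzero sum.

\paragraph{Feasible sets.}
Call an edge set \emph{feasible} if it is acyclic and each of its components has nonzero sum.
The next lemma lets us work with this condition in place of (G1) and (G2).

\begin{lemma}\label{lem:relabel}
  Choose one vertex from each component of $G$ on which $\gamma$ is identically zero, and let $R$ be the set of chosen vertices.
  Define $\gamma':V\to\Gamma\times\mathbb{Z}_2$ by $\gamma'(v)=(\gamma(v),1)$ for $v\in R$ and $\gamma'(v)=(\gamma(v),0)$ for $v\notin R$.
  Then $F\subseteq E$ is $\gamma$-nonzero if and only if $\gamma'(C)\neq0$ for every component $C$ of $F$.
\end{lemma}
\begin{proof}
  Let $C$ lie in the component $Q$ of $G$.
  If $Q$ has a nonzero label, then (G1) and (G2) together say that $\gamma(C)\neq0$, or equivalently $\gamma'(C)\neq 0$.
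  Otherwise they say that $V(C)=V(Q)$.
  This holds for all components $C$ of $F$ in $Q$ exactly when each of them contains the vertex chosen from $Q$, that is, when each has $\gamma'(C)\neq0$.
\end{proof}

After replacing $\gamma$ by $\gamma'$, we may therefore assume the following.
\begin{equation}\label{eq:standing}
  \text{Every component of $G$ has a nonzero label, and $\mathcal{F}$ is the family of feasible sets.}\tag{$*$}
\end{equation}

\paragraph{Greedy algorithm.}
This paragraph is needed only for Theorem~\ref{thm:algo}.
Let $\mathcal{F}$ be any family of subsets of a finite set $E$ satisfying (1) and (2) of Theorem~\ref{thm:delta}.
For disjoint $X,Y\subseteq E$, we call $(X,Y)$ \emph{separable} if $X\subseteq F\subseteq E-Y$ for some $F\in\mathcal{F}$.

Given $w:E\to\mathbb{Q}$, Bouchet's \emph{symmetric greedy algorithm} lists $E$ as $e_1,\dots,e_m$ in nonincreasing order of $|w|$, and starts from $X=Y=\emptyset$.
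For $i=1,\dots,m$, the \emph{preferred} move puts $e_i$ into $X$ if $w(e_i)\geq0$ and into $Y$ if $w(e_i)<0$.
The algorithm makes the preferred move if the resulting pair is separable, and otherwise puts $e_i$ into the other set.
Its output is $X$.
We include the standard proof of its correctness.

\begin{theorem}[Bouchet~\cite{Bouchet}]\label{thm:greedy}
  The output $X$ is a member of $\mathcal{F}$ of maximum weight.
\end{theorem}
\begin{proof}
  The pair stays separable throughout, so $X\in\mathcal{F}$.
  Choose $F\in\mathcal{F}$ of maximum weight agreeing with $X$ on as long an initial segment of the list as possible, and suppose that they first differ at $e_i$.
  The set $F$ shows that its own choice for $e_i$ was available at step $i$.
  Hence $X$ made the preferred choice and $F$ did not.
  By (2), $F\triangle\{e_i,e_j\}\in\mathcal{F}$ for some $j\geq i$.
  Toggling $e_i$ gains $|w(e_i)|$, and if $j>i$, then toggling $e_j$ loses at most $|w(e_j)|\leq|w(e_i)|$.
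  So this set also has maximum weight, and it agrees with $X$ on $e_1,\dots,e_i$, a contradiction.
\end{proof}

\section{The exchange axiom for group-labelled graphs}\label{sec:exchange}

We first show where to cut a tree whose sum is zero.

\begin{lemma}\label{lem:cut}
  Let $T$ be a tree with $\gamma(T)=0$, and let $U\subseteq V(T)$ satisfy $\gamma(U)\neq0$.
  Then some edge $f$ of $T$ leaves $U$ and splits $T$ into two trees with nonzero sums.
\end{lemma}
\begin{proof}
  Choose a component $K$ of $T[U]$ with $\gamma(K)\neq0$.
  The forest $T-V(K)$ has sum $-\gamma(K)$, so it has a component $B$ with $\gamma(B)\neq0$.
  As $T$ is a tree, $B$ is joined to $K$ by exactly one edge $f$.
  This edge leaves $U$ because $K$ is a component of $T[U]$, and the two components of $T\setminus f$ have sums $\gamma(B)$ and $-\gamma(B)$.
\end{proof}

\begin{theoremA}
  For every abelian group $\Gamma$ and every $\Gamma$-labelled graph $(G,\gamma)$, the family $\mathcal{F}$ of acyclic $\gamma$-nonzero sets has the following properties.
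  \begin{enumerate}[label=\rm(\arabic*)]
    \item $\mathcal{F}$ is nonempty.
    \item Whenever $X,Y\in\mathcal{F}$ and $e\in X\triangle Y$, some $f\in X\triangle Y$ satisfies $X\triangle\{e,f\}\in\mathcal{F}$.
  \end{enumerate}
\end{theoremA}
\begin{proof}
  By Lemma~\ref{lem:relabel}, assume~\eqref{eq:standing}.
  For (1), start with the vertices of nonzero label as one-vertex trees, and attach the remaining vertices one at a time, each to a neighbour already covered.
  Every resulting tree has exactly one nonzero label, so we obtain a feasible set.

  For (2), let $Z=X\triangle\{e\}$.
  If $Z$ is feasible, take $f=e$.
  Otherwise, since $Z\triangle Y=(X\triangle Y)-\{e\}$, it suffices to find $f\in Z\triangle Y$ such that $Z\triangle\{f\}$ is feasible.

  If $Z$ contains a cycle, choose an edge $f\notin Y$ on it.
  Then $Z-\{f\}$ is acyclic and its components have the same vertex sets as those of $X$, so it is feasible.

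  Otherwise $Z$ is acyclic and has a component $T$ with $\gamma(T)=0$.
  There is no other such component, because toggling $e$ either merges two components of $X$ into one, or splits one into two whose sums cannot both be zero.
  Let $D$ be a component of $Y$ meeting $T$.
  \begin{itemize}
    \item If $V(D)\not\subseteq V(T)$, then some edge $f$ of $D$ leaves $V(T)$, so $f\in Y-Z$.
    Adding $f$ merges $T$ with a tree of nonzero sum, and so $Z\cup\{f\}$ is feasible.
    \item If $V(D)\subseteq V(T)$, then Lemma~\ref{lem:cut} with $U=V(D)$ gives an edge $f$ of $T$ such that $Z-\{f\}$ is feasible.
    As $f$ leaves $V(D)$, we have $f\in Z-Y$.\qedhere
  \end{itemize}
\end{proof}

\section{Feasible sets of maximum weight}\label{sec:algo}

To run the greedy algorithm we must recognize separable pairs.
Under~\eqref{eq:standing}, the following criterion is equivalent to~\cite[Proposition 5.5]{KLO}.

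\begin{proposition}\label{prop:sep}
  Assume~\eqref{eq:standing}, and let $X,Y\subseteq E$ be disjoint.
  Then $(X,Y)$ is separable if and only if $X$ is acyclic and every component of $G\setminus Y$ contains a component of $X$ with nonzero sum.
\end{proposition}
\begin{proof}
  Suppose that $F$ is feasible and $X\subseteq F\subseteq E-Y$.
  Then $X$ is acyclic.
  Every component of $G\setminus Y$ contains a component of $F$.
  The latter has nonzero sum and its vertex set is partitioned by components of $X$, so one of these has nonzero sum.

  Conversely, start with $F=X$, and maintain that $F$ is acyclic and that every component of $G\setminus Y$ contains a component of $F$ with nonzero sum.
  As long as $F$ has a component with sum zero, some edge of $G\setminus Y$ joins a component of $F$ with sum zero to one with nonzero sum.
  Adding this edge to $F$ preserves both properties and reduces the number of components with sum zero.
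  We end with a feasible set $F$ such that $X\subseteq F\subseteq E-Y$.
\end{proof}

\begin{theoremB}
  There is a polynomial-time algorithm for \textsc{Maximum Weight Acyclic $\gamma$-nonzero Set}.
\end{theoremB}
\begin{proof}
  Relabel as in Lemma~\ref{lem:relabel} and run the symmetric greedy algorithm.
  Its output is optimal by Theorems~\ref{thm:delta} and~\ref{thm:greedy}.
  It makes $|E|$ separability tests.
  By Proposition~\ref{prop:sep}, each test amounts to checking that $X$ is acyclic, finding the components of $X$ and of $G\setminus Y$, and summing the labels on each component of $X$.
  All of this takes polynomial time.
\end{proof}

\end{document}
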